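# Inapproximability for metric embeddings into $\mathbb{R}^d$ via the Borsuk–Ulam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

Matoušek and Sidiropoulos proved that, for fixed $d\ge2$, the minimum distortion of an $N$-point metric space in $\mathbb{R}^d$ is NP-hard to approximate within roughly $N^{1/(22d-10)}$. For $d\ge3$ they proved that it is NP-hard to tell constant distortion from distortion $N^{c/d}$.

We obtain both theorems from one short reduction. It needs no hardness result for the line, and its topological part is a single application of the Borsuk–Ulam theorem. The exponents improve to roughly $1/(8d-8)$ and $1/(4d-4)$, respectively.

## 1 Introduction

A map between metric spaces has *distortion* at most $D$ if, after rescaling the target metric, it is noncontracting and $D$-Lipschitz. For a finite metric space $X$, let $c_d(X)$ be the infimum of the distortions of maps from $X$ into the Euclidean space $\mathbb{R}^d$. The dimension $d$ is fixed throughout.

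Random projection gives $c_d(X)=O(N^{2/d}\log^{3/2}N)$ for every $N$-point space [5]. Matoušek and Sidiropoulos [7] showed that, unless P = NP, no efficient approximation algorithm can improve the order of magnitude of this exponent. We give a simpler proof of their two hardness theorems, with stronger bounds.

**Two and more dimensions.** The first result implies Theorem 1.1 of [7], which has $22d-10$ in place of $8d-8$.

**Theorem 1.1** *Fix $d\ge2$ and $\varepsilon>0$. Approximating $c_d(X)$ for $N$-point metric spaces $X$ within a factor of $N^{1/(8d-8)-\varepsilon}$ is NP-hard.*

**Three and more dimensions.** The second result implies Theorem 1.2 of [7], with the value $c=\frac14$ for the universal constant.

**Theorem 1.2** *Fix $d\ge3$ and $\varepsilon>0$. It is NP-hard to distinguish $N$-point metric spaces with $c_d(X)\le C_0\sqrt d$ from those with $c_d(X)\ge N^{1/(4d-4)-\varepsilon}$. Here $C_0$ is an absolute constant.*

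**The idea.** As in [7], we represent the elements of an ordering problem by finely sampled $(d-1)$-dimensional *layers*, which a good embedding has to arrange in some order. We add two ingredients.

First, we surround the layers by a coarse $d$-dimensional grid, the *scaffold*. Its vertical lines give curves in the image that must cross the layers. The order of the layers is then the order in which such a curve first hits them. The layers need not be closed surfaces, so there are no holes or punctures to analyze.

Second, the layers have variable *thickness*. To keep layer $i$ from lying between layers $j$ and $k$, we make it very thick at a place where $j$ and $k$ are thin. This gadget cuts no layer, so it also works in the plane.

Section 2 contains the topology and Section 3 the reduction. The only results used without proof are the Borsuk–Ulam theorem and the NP-completeness of BETWEENNESS.

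**Related work.** *The original proofs.* In [7], the first theorem is deduced from the hardness of embedding into the line, due to Bădoiu et al. [1], and the second has a separate reduction. Both rest on nesting lemmas proved with Kirszbraun's theorem and Alexander duality, partly following Väisälä.

We use none of these results, but we keep several ideas of [7]: the problem NON-BETWEENNESS, layers with one locus per constraint, and passing to a Lipschitz extension of the embedding. Also from [7] is the way of reaching constant distortion, in which only a few layers are present at each place, every three meet, and every two have a connected overlap.

*Other hardness results.* A talk abstract of Sidiropoulos [10] announced the exponent $1/(17d)$, with a proof using a theorem of Sarkaria. Edmonds et al. [3] proved hardness for a gap between two constants in the plane with the maximum norm. For $d=2$, our good instances have polynomial distortion, as do those of [7].

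*Topology.* The second homotopy in Lemma 2.2 is adapted from the classical derivation of invariance of domain from Borsuk's theorem (see [2]). The lemma is a relative of the coarse separation theorems of geometric group theory [4].

**Notation.** From now on, $|\cdot|$ is the *maximum* norm, and all distances refer to it, including those in the target $\mathbb{R}^d$. This changes distortions by a factor of at most $\sqrt d$. We write $[n]=\{1,\dots,n\}$, and $e_1,\dots,e_n$ is the standard basis of $\mathbb{R}^n$.

## 2 Deformed layers and an ordering lemma

Let $M\ge40$, put $r:=M^2$ and $R:=2M^3$, and let $L\ge R$. We work in the box
$$\Omega:=Q\times[-L,L]\times[0,M]^n,\qquad\text{where } Q:=[-L,L]^{d-1}.$$

For each $a\in[n]$ we are given a closed *domain* $A_a\subseteq Q$ and a 1-Lipschitz *thickness* $w_a\colon Q\to[0,M]$. The $a$th *layer* consists of the points
$$\sigma_a(x):=(x,\,0,\,w_a(x)e_a),\qquad x\in A_a.$$
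A point $z\in Q$ is *deep* for $a$ if $z+[-R,R]^{d-1}\subseteq A_a$.

The embedding will give us a map $G\colon\Omega\to\mathbb{R}^d$ with Lipschitz constant less than $M$ such that
$$|G(p)-G(q)|\ge|p-q|-r/2\qquad\text{for all }p,q\in\Omega.\tag{1}$$
We fix such a $G$ and write $g_a:=G\circ\sigma_a$ and $\Sigma_a:=g_a(A_a)$. The sets $\Sigma_a$ are compact.

**Proposition 2.1 (Ordering lemma)** *Suppose that $\Sigma_1,\dots,\Sigma_n$ are pairwise disjoint. Then for each $z\in Q$ there is a linear ordering $\prec_z$ of the indices for which $z$ is deep, such that the following hold.*

(i) *If $j\prec_z i\prec_z k$, then the segment from $g_j(z)$ to $g_k(z)$ meets $\Sigma_i$.*

(ii) *The relative order of $a$ and $b$ is constant along every path whose points are deep for both.*

### 2.1 A layer has two sides

For $z\in Q$, let $B_z:=\{y\in\mathbb{R}^d:|y-G(z,0,0)|<M^3\}$. For $p\in\Omega$, the Lipschitz bound and (1) give
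$$G(p)\in B_z\ \text{ if }|p-(z,0,0)|\le r,\qquad G(p)\notin B_z\ \text{ if }|p-(z,0,0)|\ge R.\tag{2}$$
In particular, the *vertical curve*
$$\gamma_z(t):=G(z,t,0),\qquad -r\le t\le r,$$
lies in $B_z$. By (1), its endpoints belong to no $\Sigma_a$.

**Lemma 2.2** *If $z$ is deep for $a$, then every path in $B_z$ from $\gamma_z(-r)$ to $\gamma_z(r)$ meets $\Sigma_a$.*

We use the Borsuk–Ulam theorem in the following form (see [6]): *if $P\subset\mathbb{R}^d$ is a box centered at $0$, then no odd continuous map $\partial P\to\mathbb{R}^d\setminus\{0\}$ is homotopic to a constant.*

**Proof.** Suppose that such a path $\gamma\colon[-r,r]\to B_z$ avoids $\Sigma_a$. Then
$$\Phi(x,t):=g_a(z+x)-\gamma(t)$$
has no zero on $P:=[-R,R]^{d-1}\times[-r,r]$. So its restriction to $\partial P$ is homotopic to a constant in $\mathbb{R}^d\setminus\{0\}$. We deform this restriction to an odd map in two steps.

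First we replace $\gamma$ by $(1-s)\gamma+s\gamma_z$, for $0\le s\le1$. These paths stay in the convex set $B_z$. No zero arises where $|x|=R$, because there $g_a(z+x)\notin B_z$ by (2). Where $t=\pm r$, nothing moves.

This brings us to the member $s=0$ of the family
$$\Phi_s(x,t):=G\bigl(z+x,\,-st,\,(1-s)w_a(z+x)e_a\bigr)-G\bigl(z-sx,\,t,\,0\bigr),\qquad0\le s\le1.$$
Both arguments of $G$ lie in $\Omega$. Their first $d$ coordinates differ by $(1+s)(x,-t)$, which has norm at least $r$ on $\partial P$. By (1), no $\Phi_s$ vanishes on $\partial P$. But
$$\Phi_1(x,t)=G(z+x,-t,0)-G(z-x,t,0)$$
is odd, a contradiction. $\square$

### 2.2 Ordering by first hits

**Proof of Proposition 2.1.** Let $z$ be deep for $a$. We say that a point is *below* $\Sigma_a$ (at $z$) if a path in $B_z\setminus\Sigma_a$ joins it to $\gamma_z(-r)$, and *above* $\Sigma_a$ if such a path joins it to $\gamma_z(r)$. By Lemma 2.2, no point is both below and above, and $\gamma_z$ hits $\Sigma_a$.

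Let $a\prec_z b$ mean that the first hit of $\gamma_z$ on $\Sigma_a$ precedes its first hit on $\Sigma_b$. Since the sets are compact and disjoint, this is a linear ordering.

Every point where $\gamma_z$ hits $\Sigma_a$ is joined to $g_a(z)$ by a path in $\Sigma_a\cap B_z$. Indeed, if $\gamma_z(t)=g_a(x)$, then $|x-z|\le r/2$ by (1). So the segment $xz$ lies in $A_a$, and $g_a$ maps it into $B_z$ by (2).

We claim that
$$a\prec_z b\quad\Longrightarrow\quad g_a(z)\text{ is below }\Sigma_b\ \text{ and }\ g_b(z)\text{ is above }\Sigma_a.\tag{3}$$
For the first assertion, follow $\gamma_z$ until it hits $\Sigma_a$, and continue within $\Sigma_a\cap B_z$ to $g_a(z)$. This path avoids $\Sigma_b$. For the second, follow $\gamma_z$ backwards from $\gamma_z(r)$ until it hits $\Sigma_a\cup\Sigma_b$. If this hit were on $\Sigma_a$, then $g_a(z)$ would also be above $\Sigma_b$, which is impossible. So it is on $\Sigma_b$, and hence $g_b(z)$ is above $\Sigma_a$.

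In part (i), the point $g_j(z)$ is below $\Sigma_i$ and $g_k(z)$ is above it, by (3). The segment between them lies in $B_z$, so it meets $\Sigma_i$.

For part (ii), it suffices to show that the order is locally constant. Let $a\prec_z b$, and take a path from $\gamma_z(-r)$ to $g_a(z)$ in $B_z\setminus\Sigma_b$. It has positive distance from $\Sigma_b$ and from the complement of $B_z$. Let $z'$ be deep for $a$ and $b$ and sufficiently close to $z$. The same path, with a short segment added at each end, joins $\gamma_{z'}(-r)$ to $g_a(z')$ in $B_{z'}\setminus\Sigma_b$. Thus $g_a(z')$ is below $\Sigma_b$ at $z'$, and (3) excludes $b\prec_{z'}a$. $\square$

## 3 One reduction for both theorems

An instance of NON-BETWEENNESS is a set $T$ of ordered triples of distinct elements of $[n]$. It is *consistent* if there is a linear ordering of $[n]$ in which $i$ is not between $j$ and $k$, for every $(i,j,k)\in T$.

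Opatrny [9] proved the NP-completeness of BETWEENNESS, in which $i$ is instead required to lie between $j$ and $k$. As noted in [7], this requirement is equivalent to the two non-betweenness constraints $(j,i,k)$ and $(k,i,j)$. So deciding consistency is NP-hard. By adding unused elements we may assume that $n$ is large, and in particular that $n\ge7$.

**Proposition 3.1** *Given $T$ and an integer $K\ge n$, one can construct a metric space $X$ with $N=O(n^{3d}K^{8(d-1)})$ points in time polynomial in $K$. The construction has a dense version for $d\ge2$ and a sparse version for $d\ge3$, with the following properties.*

(i) *If $T$ is consistent, then $X$ embeds in $(\mathbb{R}^d,|\cdot|)$ with distortion $O(n^2K)$ in the dense version and $O(1)$ in the sparse version. These two implicit constants are absolute.*

(ii) *If $X$ embeds in $(\mathbb{R}^d,|\cdot|)$ with distortion at most $K^2/40$, then $T$ is consistent.*

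**Proof of Theorems 1.1 and 1.2.** Take $K=n^C$ for a large fixed integer $C$, so that $N=O(n^{3d+8C(d-1)})$. In the dense version, the values of $c_d(X)$ for consistent and inconsistent instances are separated by a factor of $\Omega(n^{C-2})$. In the sparse version, they are at most $C_0\sqrt d$ and at least $\Omega(n^{2C})$, respectively. The theorems follow because, as $C\to\infty$,
$$\frac{C-2}{3d+8C(d-1)}\to\frac1{8d-8},\qquad\frac{2C}{3d+8C(d-1)}\to\frac1{4d-4}.\qquad\square$$

**The construction.** We use the notation of Section 2, with $M:=K^2$ and $L:=4Rn^3$. Number *all* ordered triples of distinct elements of $[n]$ by $1,2,\dots$. The *locus* of the $m$th triple $\tau$ is $z_\tau:=(4Rm,0,\dots,0)\in Q$.

The two versions differ only in the domains and in a parameter $\mu$.

- *Dense version.* Set $\mu:=K$ and $A_a:=Q$ for all $a$.
- *Sparse version.* Set $\mu:=0$, and also number the two-element subsets of $[n]$ by $1,2,\dots$. The *column* of the $m$th triple is the hyperplane $x_1=4Rm$ in $\mathbb{R}^{d-1}$, and the *row* of the $m$th pair is the hyperplane $x_2=4Rm$. (This needs $d\ge3$.) Let $A_a$ consist of the points of $Q$ within distance $R$ of a row or column whose pair or triple contains $a$.

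Both versions have the following property.

($*$) *If $a$ and $b$ both occur in each of the triples $\tau,\tau'$, then $z_\tau$ and $z_{\tau'}$ are joined by a path whose points are deep for $a$ and $b$.*

In the dense version, take the segment. In the sparse version, take three axis-parallel segments, along the column of $\tau$, the row of $\{a,b\}$, and the column of $\tau'$.

Next, we put a bump at the locus of each constraint $\tau=(i,j,k)\in T$. Its shape, and its height in layer $a$, are
$$\varphi_\tau(x):=\max\Bigl\{0,\,1-\frac{|x-z_\tau|}{M}\Bigr\},\qquad
\lambda_{\tau,a}:=\begin{cases}M&\text{if }a=i,\\0&\text{if }a\in\{j,k\},\\\mu&\text{otherwise.}\end{cases}$$
The thicknesses are
$$w_a(x):=\max\Bigl\{0,\ 1-\operatorname{dist}(x,A_a),\ \max_{\tau\in T}\lambda_{\tau,a}\varphi_\tau(x)\Bigr\}.$$
They are 1-Lipschitz with values in $[0,M]$, and $w_a\ge1$ on $A_a$. Hence each $\sigma_a$ is an isometry, and for $a\ne b$, $x\in A_a$ and $y\in A_b$ we have
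$$|\sigma_a(x)-\sigma_b(y)|=\max\{|x-y|,\,w_a(x),\,w_b(y)\}\ge1.\tag{4}$$

Finally, let $X\subset\Omega$ consist of

- the *layer points* $\sigma_a(x)$, where $a\in[n]$ and $x\in A_a\cap\frac1M\mathbb{Z}^{d-1}$, and
- the *scaffold points* $(x,t,0)$, where $(x,t)\in M\mathbb{Z}^d\cap[-L,L]^d$ and $|t|\ge5M$.

Since $L=8n^3M^3$ and $2d\le4(d-1)$, we have
$$N\le n(2LM+1)^{d-1}+(2L/M+1)^d=O(n^{3d}M^{4(d-1)}).$$
All coordinates are polynomially bounded integer multiples of $K^{-3}$, and they are computable in polynomial time.

**Proof of Proposition 3.1(i).** Let $\prec$ be an ordering that satisfies $T$. We stack the layers in this order and leave the scaffold in place. That is, we define $f\colon X\to\mathbb{R}^d$ by
$$f(\sigma_a(x)):=(x,h_a(x)),\qquad f(x,t,0):=(x,t),$$
where
$$h_a(x):=w_a(x)+2\sum_{\ell\prec a}w_\ell(x)\qquad(x\in Q).$$

The bumps have disjoint supports, so $\sum_a w_a\le M+nK\le2M$, and thus $0\le h_a\le4M$.

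At any point, at most $\kappa$ of the thicknesses are nonzero, where $\kappa:=n$ in the dense version and $\kappa:=5$ in the sparse one. The latter bound holds because a point is within distance $R+1$ of at most one row and at most one column. Consequently each $h_a$ is $4\kappa$-Lipschitz.

Consider two points of $X$ at distance $\rho$, and let $\rho'$ be the distance of their images.

- For two scaffold points, $\rho'=\rho$.
- For a scaffold point $(y,t,0)$ and a layer point $\sigma_a(x)$, we have $\rho=|(y,t)-(x,0)|\ge5M$ and $|\rho'-\rho|\le4M$.
- For two points of the same layer, $\rho\le\rho'\le4\kappa\rho$.

It remains to consider $\sigma_a(x)$ and $\sigma_b(y)$ with $a\prec b$. Put $\delta:=|x-y|$ and
$$\Delta:=h_b(x)-h_a(x)=w_a(x)+w_b(x)+2\sum_{a\prec\ell\prec b}w_\ell(x).$$
By (4), we have $\rho\ge1$, $w_a(x)\le\rho$, and $w_b(x)\le w_b(y)+\delta\le2\rho$. We claim that
$$w_\ell(x)\le2(1+\mu)\rho\qquad\text{whenever }a\prec\ell\prec b.\tag{5}$$

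This is clear if $w_\ell(x)\le\max\{1,\mu\}$. Otherwise $w_\ell(x)=M\varphi_\tau(x)>0$ for some $\tau=(\ell,j,k)\in T$. Since $\prec$ satisfies $\tau$, some $u\in\{a,b\}$ does not occur in $\tau$.

- In the dense version, $w_\ell(x)=K^2\varphi_\tau(x)\le Kw_u(x)\le2K\rho$.
- In the sparse version, $A_u$ has distance at least $3R$ from $z_\tau$, whereas $|x-z_\tau|<M$. So $u=b$, and $\rho\ge\delta\ge3R-M\ge M\ge w_\ell(x)$.

This proves (5), and so $\Delta=O(\kappa(1+\mu))\rho$. Now $h_b(y)-h_a(x)$ differs from $\Delta$ by at most $4\kappa\delta$, and $\delta\le\min\{\rho,\rho'\}$. Together with (4), this gives
$$\rho'\le\Delta+4\kappa\delta=O(\kappa(1+\mu))\rho,\qquad\rho\le\Delta+\delta\le(4\kappa+2)\rho'.$$
Thus $f$ has distortion $O(\kappa^2(1+\mu))$, which is the required bound in both versions. $\square$

**Proof of Proposition 3.1(ii).** Let $g\colon X\to\mathbb{R}^d$ be noncontracting and $D$-Lipschitz, with $D:=M/40\ge1$. We extend each coordinate of $g$ by McShane's formula [8]:
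$$G(p)_m:=\min_{q\in X}\bigl(g(q)_m+D|p-q|\bigr),\qquad m=1,\dots,d.$$
The map $G\colon\Omega\to\mathbb{R}^d$ is $D$-Lipschitz and agrees with $g$ on $X$. If $p$ and $q$ are both within distance $\eta$ of $X$, then the triangle inequality gives
$$|G(p)-G(q)|\ge|p-q|-2\eta-2D\eta\ge|p-q|-4D\eta.$$

Every point of $\Omega$ is within $\eta=5M$ of the scaffold, and this yields (1). Every point of a layer is within $\eta=1/M$ of $X$, and this yields
$$|g_a(x)-g_b(y)|\ge|\sigma_a(x)-\sigma_b(y)|-\tfrac1{10}\qquad(x\in A_a,\ y\in A_b).\tag{6}$$
By (4) and (6), the sets $\Sigma_a$ are pairwise disjoint. So Proposition 2.1 applies.

Define $a\prec b$ if $a\prec_{z_\tau}b$, where $\tau$ is a triple containing $a$ and $b$. By ($*$) and Proposition 2.1(ii), the choice of $\tau$ does not matter. Any three elements are linearly ordered at a common locus, so $\prec$ is a linear ordering of $[n]$.

Suppose that $\prec$ violates a constraint $\tau=(i,j,k)\in T$, and let $z:=z_\tau$. Since $w_j(z)=w_k(z)=1$, the segment from $g_j(z)$ to $g_k(z)$ has length at most $D$. By Proposition 2.1(i), it contains a point $g_i(x)$. But $w_i(x)\ge M-|x-z|$, so (4) and (6) give
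$$\frac M{40}=D\ \ge\ |g_i(x)-g_j(z)|\ \ge\ \max\{|x-z|,\,w_i(x)\}-\frac1{10}\ \ge\ \frac M2-\frac1{10}.$$
This is a contradiction, and hence $T$ is consistent. $\square$
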